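# Reduction of friction by normal oscillations: exact law for arbitrary contact shape and existence of the critical velocity

Claude

*Autonomous unpublished manuscript*

We analyze sliding friction in an elastic contact whose indentation depth oscillates. In the model of Popov, Popov and Popov, we obtain the macroscopic coefficient of friction exactly, as a single integral valid for every indenter shape, waveform and amplitude, including "jumping". It replaces their empirical formula and shows that no shape-independent curve of that kind exists. We then drop the Cattaneo–Mindlin approximation underlying the model and use the full equations of elastic half-spaces. When Poisson coupling is present, a connected contact has a critical velocity, above which oscillations no longer reduce friction, if and only if it is an ellipse sliding along a principal axis. For all other connected contacts the reduction persists at every velocity. It decays as the inverse square of the velocity, with a coefficient that we determine.

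## 1. Introduction

Vibration normal to a sliding interface lowers the apparent friction, an effect exploited in metal forming and in ultrasonic drives. Popov, Popov and Popov [1] explained it through the finite stiffness of the contact, which allows phases of stick during macroscopic sliding. They studied flat and parabolic indenters with sliding velocity $v_0$, local coefficient of friction $\mu_0$ and indentation $u_z=u_{z,0}-\Delta u_z\cos\omega t$. Their conclusions were stated for all shapes and amplitudes. First, the reduction ends at the critical velocity

$$v_c=\frac{E^*}{G^*}\,\mu_0\,\omega\,\Delta u_z, \tag{1}$$

where $E^*$ and $G^*$ are the effective normal and tangential moduli. Second, below this velocity the numerical results follow the fit

$$R\equiv\frac{\mu_0-\mu_{\rm macro}}{\mu_0-\mu_{\rm static}}\approx(1-\bar v)^{2.4},\qquad \bar v=v_0/v_c, \tag{2}$$

where $\mu_{\rm static}$ is the limit of $\mu_{\rm macro}$ at zero velocity.

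Later work added system dynamics [2] and combined normal and tangential excitation [3]. M. Popov treated general waveforms at constant contact stiffness, with closed forms for triangular and rectangular waves at small [4] and large [5] amplitudes. When the stiffness depends on depth, the load history can be followed step by step [6–8] using the principle of Jäger [9] and Ciavarella [10]. These methods neglect the lateral displacement which a tangential traction produces through Poisson's ratio. To our knowledge, neither an explicit friction law for general shapes nor a test of Eq. (1) against the full elastic equations has been given.

The present paper supplies both. We begin with one spring and extend the result to arbitrary topography, which gives the law (18). We then restore the lateral displacement and determine when a critical velocity exists. As in [1], the indentation is prescribed, the local friction obeys Coulomb's law, and inertia and convective terms are neglected.

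## 2. One-spring model

Consider a spring with normal stiffness $k_z$ and tangential stiffness $k_x$. Its upper end moves along the substrate with velocity $v_0>0$. Its normal displacement $u_z(t)$ is any Lipschitz continuous function with period $T$ and maximum $u_{\max}>0$. The spring touches the substrate at $u_z=h\ge0$, so its compression is $d_h=(u_z-h)_+$. We write the tangential force as $\mu_0k_zf_h$ and set

$$c=\frac{k_x}{k_z}\frac{v_0}{\mu_0}. \tag{3}$$

Coulomb's law for forward slip then reads

$$0\le f_h\le d_h,\qquad \dot f_h\le c,\qquad \dot f_h=c\ \text{ whenever } f_h<d_h . \tag{4}$$

For a start without tangential load, the solution is Skorokhod's reflection formula [11]:

$$f_h(t)=\min\Big\{ct,\ \min_{0\le t'\le t}\big[d_h(t')+c(t-t')\big]\Big\}. \tag{5}$$

Indeed, every expression under the minimum grows at the rate $c$, and a new one can take over only when $f_h=d_h$. For $t>u_{\max}/c$ the minimum may be taken over all $t'\le t$, so $f_h$ is periodic. Angle brackets will denote averages over a period of this state.

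### Arbitrary waveform and amplitude

With $Y(t)=d_h(t)-ct$, the loss of friction relative to continuous slip is

$$g_h(t)=d_h-f_h=Y(t)-\min_{t'\le t}Y(t').$$

To average it, we introduce the *return time*

$$L(t)=\inf\{\tau>0:\ u_z(t+\tau)\le u_z(t)+c\tau\}. \tag{6}$$

This is the time after which a line of slope $c$, drawn from a point of the waveform, meets the waveform again. Periodicity gives $L\le T$.

Fix $t$ and let $M(t')$ be the minimum of $Y$ on $[t',t]$. This function is Lipschitz and non-decreasing, and $g_h(t)=\int_{-\infty}^t\dot M\,dt'$. If $Y$ falls to $Y(t')$ or below somewhere in $(t',t]$, then $M$ is constant just to the right of $t'$. At almost every other point, $M=Y$ and $\dot M=\dot Y\ge0$.

Now $\dot Y>0$ requires $u_z(t')>h$ and $\dot u_z(t')>c$. At such a point, $Y(t'+\tau)>Y(t')$ is equivalent to $u_z(t'+\tau)>u_z(t')+c\tau$, whatever the value of $h$. Therefore

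$$g_h(t)=\int_{-\infty}^{t}\mathbb 1[u_z(t')>h]\ \big(\dot u_z(t')-c\big)_+\ \mathbb 1[t<t'+L(t')]\,dt'. \tag{7}$$

Each instant $t'$ contributes for a time $L(t')$. Averaging, as in Little's law for queues, gives

$$\langle g_h\rangle=\big\langle \mathbb 1[u_z>h]\,(\dot u_z-c)_+\,L\big\rangle . \tag{8}$$

The important feature is that $L$ does not depend on $h$, even if the spring jumps.

### Harmonic oscillation, with and without jumping

For harmonic motion let $\bar v=c/(\omega\Delta u_z)<1$ and $a_1=\arcsin\bar v$. Let $\alpha\in[0,\pi]$ be the phase of touchdown, so that $\cos\alpha=(u_{z,0}-h)/\Delta u_z$. We put $\alpha=0$ if contact is never lost and $\alpha=\pi$ if it is never made. Write $\langle g_h\rangle=\Delta u_z D(\alpha,\bar v)$.

If $\alpha\ge\pi-a_1$, there is no stick and $D=0$. Otherwise there is one stick phase per period, beginning at the phase $a=\max(\alpha,a_1)$. By (6), its length in phase is $2\delta$, where $\delta<\pi$ is the smallest positive root of

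$$\sin(a+\delta)\sin\delta=\bar v\,\delta . \tag{9}$$

During stick, $g_h=\Delta u_z[\cos a-\cos\omega t-\bar v(\omega t-a)]$. Integrating and using (9), we find

$$D=-\frac{j(\delta)}{\pi}\cos(a+\delta)=\frac{j(\delta)}{\pi}\sqrt{1-\Big(\frac{\bar v\delta}{\sin\delta}\Big)^2},\qquad j(\delta)=\sin\delta-\delta\cos\delta . \tag{10}$$

Without jumping, $a=a_1$, and (9) becomes $\tan a_1=\sin^2\delta/(\delta-\sin\delta\cos\delta)$. The curve $D_0(\bar v)=D(0,\bar v)$, which was fitted in [1], thus has the exact parametric form

$$\bar v=\frac{\sin^2\delta}{N},\qquad D_0=\frac{j(\delta)^2}{\pi N},\qquad N=\sqrt{\delta^2\sin^2\delta+j(\delta)^2}. \tag{11}$$

For small $\delta$ we have $1-\bar v\sim2\delta^2/9$ and $D_0\sim\delta^4/(9\pi)$. Hence $D_0\sim\frac{9}{4\pi}(1-\bar v)^2$ as $\bar v\to1$.

In the opposite limit $c\to0$, Eq. (5) shows that $(f_h-\min d_h)/c$ increases to the time elapsed since $d_h$ was last minimal. With $\beta=\pi-\alpha$, this gives

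$$D(\alpha,\bar v)=\frac1\pi\big[j(\beta)-\beta^2\bar v\big]+o(\bar v). \tag{12}$$

For a flat punch at very large amplitude, $\beta\to\pi/2$, and the initial slope of $\mu_{\rm macro}/\mu_0$ tends to $\pi^2/4$. The value $\pi/4$ in [1] results from a factor $\pi$ lost in Eq. (21) of that paper.

## 3. Reduction of friction in a contact of arbitrary shape

We now consider two isotropic half-spaces with a bounded contact area. They are elastically similar, $(1-2\nu_1)/G_1=(1-2\nu_2)/G_2$, so friction does not affect the pressure $p$. The relative normal and tangential displacements caused by $p$ and by the tangential traction $\mathbf q$ are [12]

$$V[p]=\frac1{\pi E^*}\int\frac{p}{r}\,dA',\qquad C[\mathbf q]=\frac1{\pi E^*}\int\frac{\mathbf q+\gamma\,\mathbf n(\mathbf n\cdot\mathbf q)}{r}\,dA'. \tag{13}$$

Here $r=|\mathbf x-\mathbf x'|$ and $\mathbf n=(\mathbf x-\mathbf x')/r$. The Poisson coupling is measured by

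$$\gamma=\frac{\nu_1/G_1+\nu_2/G_2}{(1-\nu_1)/G_1+(1-\nu_2)/G_2},\qquad \frac{E^*}{G^*}=1+\frac\gamma2 .$$

For equal materials, $\gamma=\nu/(1-\nu)$. The operator $C$ is symmetric and positive, because its Fourier symbol has eigenvalues $1$ and $1+\gamma$ times that of $V$.

Let $\mathbf e$ be the unit vector in the sliding direction $x$. The slip velocity is $\mathbf s=v_0\mathbf e-C[\dot{\mathbf q}]$, and Coulomb's law states that

$$|\mathbf q|\le\mu_0p,\qquad \int(\mathbf q-\tilde{\mathbf q})\cdot\mathbf s\,dA\ge0\quad\text{for all }|\tilde{\mathbf q}|\le\mu_0p. \tag{14}$$

From the normal problem we use only its standard incremental description [12]. The contact area $\Omega(h)$, in which $p>0$, grows with the indentation $h$, and

$$p=\int_0^{u_z}p_h^*\,dh . \tag{15}$$

Here $p_h^*\ge0$ is the pressure under a flat punch of cross-section $\Omega(h)$ at unit indentation. Its displacement $w_h=V[p_h^*]$ equals 1 on $\Omega(h)$, lies in $[0,1]$ everywhere, and is non-decreasing in $h$. The incremental stiffness $k_z(h)=\int p_h^*\,dA=dF_z/dh$ is also non-decreasing. All these quantities are zero for $h<0$.

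By (15), the admissible tractions in (14) form a bounded closed convex set that moves Lipschitz continuously in the energy norm $(\int\mathbf q\cdot C[\mathbf q]\,dA)^{1/2}$. Moreau's theorem [13] then gives a unique Lipschitz solution for each admissible initial traction, and the distance between two solutions never increases. A non-expansive map of a bounded closed convex subset of a Hilbert space into itself has a fixed point [14], so periodic states exist. We define $\mu_{\rm macro}=\langle F_x\rangle/\langle F_z\rangle$.

### Arbitrary topography, waveform and amplitude

In the rest of this section we replace $\mathbf n\otimes\mathbf n$ in (13) by its angular mean, so that $C=(E^*/G^*)V$. This is the Cattaneo–Mindlin approximation used in [1], and it is exact for $\gamma=0$. The resulting problem is known to reduce to independent springs [8]. We give a short direct verification.

Take $f_h$ from (5), with $c=G^*v_0/(E^*\mu_0)$. The function $\theta_h=-\partial f_h/\partial h$ lies in $[0,1]$ and vanishes for $h>u_z$. Put

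$$\mathbf q=\mu_0\,\mathbf e\int_0^\infty\theta_h\,p_h^*\,dh . \tag{16}$$

Then $0\le q_x\le\mu_0p$. Integration by parts in $h$ gives $V[q_x]=\mu_0\int f_h\,dw_h$.

Let $\mathbf x$ be a point that enters the contact at indentation $h(\mathbf x)$. The measure $dw_h(\mathbf x)$ is positive, has total mass one, and is supported in $[0,h(\mathbf x)]$. Consequently

$$\mathbf s(\mathbf x)=\frac{E^*}{G^*}\,\mu_0\,\mathbf e\int(c-\dot f_h)\,dw_h(\mathbf x),$$

which points forward by (4).

If this slip is non-zero at a point in contact, some spring with $h\le h(\mathbf x)$ is slipping, and so $f_h=u_z-h$. This forces $\theta=1$ on the whole interval $[h,u_z]$. Since $p^*_{h'}(\mathbf x)=0$ for $h'<h(\mathbf x)$, it follows that $q_x(\mathbf x)=\mu_0p(\mathbf x)$. Thus (16) satisfies Coulomb's law pointwise and is the unique solution starting from $\mathbf q=0$.

Integrating (15) and (16) over the area, we obtain

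$$F_z=\int d_h\,dk_z(h),\qquad F_x=\mu_0\int f_h\,dk_z(h). \tag{17}$$

We now insert (8). Since $L$ is the same for all springs, the integration over $h$ can be carried out:

$$\boxed{\ \frac{\mu_{\rm macro}}{\mu_0}=1-\frac{\big\langle k_z(u_z)\,(\dot u_z-c)_+\,L\big\rangle}{\langle F_z\rangle}\ } \tag{18}$$

*This law holds for any topography, waveform and amplitude.* The shape enters only through the normal force–indentation curve.

By (5), each $f_h$ is a minimum of non-decreasing affine functions of $c$. Hence $\mu_{\rm macro}$ is always a concave, non-decreasing function of $v_0$, starting from $\mu_{\rm static}=\mu_0\min F_z/\langle F_z\rangle$.

### Harmonic oscillation: dependence on shape

For harmonic motion, Eq. (17) gives the quantity that (2) approximates:

$$R(\bar v)=\frac{\int D(\alpha(h),\bar v)\,dk_z(h)}{\int D(\alpha(h),0)\,dk_z(h)} . \tag{19}$$

This is a weighted mean of one-spring ratios. Therefore, for every shape and amplitude,

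$$0\le R(\bar v)\le\max_{\alpha}\frac{\pi D(\alpha,\bar v)}{j(\pi-\alpha)} . \tag{20}$$

Both bounds are attained by a flat punch at a suitable mean indentation, which is negative in the case of the lower bound.

The lower bound can also be approached at any fixed $u_{z,0}>0$ and $\Delta u_z$. For a profile $z\propto r^n$ we have $k_z\propto h^{1/n}$. Choose $h_2$ with

$$h_1=u_{z,0}+\Delta u_z\sqrt{1-\bar v^2}<h_2<u_{\max}.$$

The numerator of (19) is at most $k_z(h_1)$, and the denominator is at least $D(\alpha(h_2),0)\,k_z(h_2)$. As $n\to0$, therefore, $R\to0$, and also $\mu_{\rm static}\to0$. The true coefficient tends to $\mu_0$ at every positive velocity, whereas (2) predicts almost no friction at small $\bar v$. *No shape-independent curve can replace (2).*

What does hold for all shapes is the following. The integrand of (18) vanishes unless $|u_z-u_{z,0}|\le\Delta u_z\sqrt{1-\bar v^2}$, and $\langle(\dot u_z-c)_+L\rangle=\Delta u_zD_0$. Hence

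$$k_z\big(u_{z,0}-\Delta u_z\sqrt{1-\bar v^2}\big)\le\frac{(\mu_0-\mu_{\rm macro})\langle F_z\rangle}{\mu_0\,\Delta u_z\,D_0(\bar v)}\le k_z\big(u_{z,0}+\Delta u_z\sqrt{1-\bar v^2}\big). \tag{21}$$

If $u_{z,0}>0$ and $k_z$ is continuous there, it follows that at any amplitude

$$R\sim\frac{9}{4\pi}\,\frac{k_z(u_{z,0})\,\Delta u_z}{\langle F_z\rangle-\min F_z}\,(1-\bar v)^2\qquad(\bar v\to1). \tag{22}$$

The exponent 2 is universal, but the prefactor is not. At small amplitude it equals $9/(4\pi)$. At large amplitude it tends to $9/4$ for a flat punch and to zero for a Hertzian contact.

At low velocity, (12) and (19) give

$$R=1-S\bar v+o(\bar v),\qquad S=\frac{\int\beta^2\,dk_z}{\int j(\beta)\,dk_z}\ge\min_{0<\beta\le\pi}\frac{\beta^2}{j(\beta)}\approx2.29 . \tag{23}$$

This bound is sharp. Its value is the reciprocal of the tabulated maximum of the spherical Bessel function $j_1$. At $\Delta u_z=u_{z,0}$, one finds $S=\pi$ for a flat punch. For a Hertzian contact, where $k_z\propto\cos(\beta/2)$, one finds $S=\frac94(\pi-2)\approx2.57$.

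## 4. Influence of Poisson coupling on the critical velocity

We return to the full operator $C$ with $\gamma\ne0$. No approximation of the traction is made in this section, and the results hold for every periodic state.

### Condition for the absence of reduction

Continuous forward slip would have the traction $\mathbf q_0=\mu_0p\,\mathbf e$ and the slip velocity $v_0\mathbf e-\mathbf b$, where $\mathbf b=C[\dot{\mathbf q}_0]$. By (15), within the contact

$$\mathbf b=\mu_0\dot u_z\,(\mathbf e+\gamma\chi\mathbf e),\qquad \chi(\mathbf x)=\frac1{\pi E^*}\int\frac{\mathbf n\otimes\mathbf n}{r}\,p^*_{u_z}\,dA'. \tag{24}$$

There the matrix $\chi$ is positive definite with unit trace, so $|\chi_{xy}|\le1/2$.

Let braces denote the time average of an area integral, and define

$$\boldsymbol\eta=\mathbf q_0-\mathbf q,\qquad \Delta=\{\eta_x\}=(\mu_0-\mu_{\rm macro})\langle F_z\rangle,\qquad B=\{\mu_0p\,b_y^2\}.$$

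The condition $|\mathbf q|\le\mu_0p$ is equivalent to $|\boldsymbol\eta|^2\le2\mu_0p\,\eta_x$. In particular $\eta_x\ge0$, and the Cauchy–Schwarz inequality gives $\{|\eta_yb_y|\}\le\sqrt{2\Delta B}$.

We use Minty's form of the inequality (14). Let $\tilde{\mathbf q}$ be any admissible, Lipschitz, periodic traction, and put $\tilde{\mathbf s}=v_0\mathbf e-C[\dot{\tilde{\mathbf q}}]$. The term $\{(\mathbf q-\tilde{\mathbf q})\cdot C[\dot{\mathbf q}-\dot{\tilde{\mathbf q}}]\}$ is the mean of a time derivative and vanishes. Thus (14) implies $\{(\mathbf q-\tilde{\mathbf q})\cdot\tilde{\mathbf s}\}\ge0$, that is,

$$\{\boldsymbol\eta\cdot\tilde{\mathbf s}\}\le\{(\mathbf q_0-\tilde{\mathbf q})\cdot\tilde{\mathbf s}\}. \tag{25}$$

Let $v_1$ be the essential supremum of $b_x$ over the contact and the period. Choosing $\tilde{\mathbf q}=\mathbf q_0$ in (25) gives $(v_0-v_1)\Delta\le\sqrt{2\Delta B}$, so that

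$$\Delta\le\frac{2B}{(v_0-v_1)^2}\qquad(v_0>v_1). \tag{26}$$

If $B=0$, there is therefore no reduction above $v_1$.

Conversely, suppose $\Delta=0$. Then $\mathbf q=\mathbf q_0$, and Coulomb's law requires $v_0\mathbf e-\mathbf b$ to be a non-negative multiple of $\mathbf e$. This means $B=0$ and $v_0\ge v_1$.

A critical velocity thus exists exactly when $B=0$, and it then equals $v_1$. By (24) and a change of variable from $t$ to $u_z$, the condition $B=0$ means that *$\chi_{xy}$ vanishes throughout $\Omega(h)$ for almost every indentation $h>0$ swept by the oscillation.*

### Elliptical contact areas

On an ellipse with semi-axes $A_1\ge A_2$, the flat-punch pressure in principal coordinates is proportional to $(1-x_1^2/A_1^2-x_2^2/A_2^2)^{-1/2}$. The integral of this expression along any chord of direction $\varphi$ is $\pi\rho(\varphi)$, where $\rho$ is the semi-diameter in that direction. Polar coordinates about $\mathbf x$ therefore give

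$$\chi=\frac{\int_0^\pi\mathbf n\otimes\mathbf n\,\rho\,d\varphi}{\int_0^\pi\rho\,d\varphi},$$

independently of $\mathbf x$, as found by Mindlin [15]. The principal values along the major and minor axes are

$$\chi_1=\frac{\mathbf K(\varepsilon)-\mathbf E(\varepsilon)}{\varepsilon^2\,\mathbf K(\varepsilon)},\qquad\chi_2=1-\chi_1. \tag{27}$$

Here $\varepsilon$ is the eccentricity, and $\mathbf K,\mathbf E$ are the complete elliptic integrals. The value $\chi_1$ depends continuously on $\varepsilon$. It equals $1/2$ for a circle, exceeds $1/2$ otherwise, and tends to 1 as $\varepsilon\to1$.

For sliding at an angle $\psi$ to the major axis, $|\chi_{xy}|=\frac12(\chi_1-\chi_2)|\sin2\psi|$. This vanishes only for a circle or for sliding along an axis. In those cases

$$v_c=\mu_0\operatorname*{ess\,sup}_{u_z>0}\,(1+\gamma\chi_{xx})\,\dot u_z . \tag{28}$$

For a flat elliptical punch sliding along an axis, $C[p^*\mathbf e]=(1+\gamma\chi_{xx})\mathbf e$ on the contact. The whole of Section 2 is then exact for any Poisson ratio, with $k_z/k_x=1+\gamma\chi_{xx}$.

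### Other connected contact areas

Let $\Omega$ be a bounded connected area with Lipschitz boundary, possibly with holes. We show that $\chi_{xy}\equiv0$ forces $\Omega$ to be an ellipse. The idea of comparing with a circumscribed ellipse comes from Dive's converse of Newton's theorem [16], which also underlies the proof of the weak Eshelby conjecture [17]. That theorem concerns a uniform density in a solid body. Here the density is unknown and lies in a plane, so a different argument is needed.

Choose units with $\pi E^*=1$, and write $m$ for the flat-punch pressure on $\Omega$. We regard $V[m]$ as a Newtonian potential in three dimensions. It is continuous everywhere and equals 1 on $\overline\Omega$, and $m$ is smooth and positive inside $\Omega$ [18].

Introduce $W[m](\mathbf x)=\int r\,m\,dA'$. In $\Omega$ its Hessian is $I-\chi$, so

$$W_{xx}+W_{yy}=1,\qquad W_{xy}=0 .$$

Differentiating these equations shows that all third derivatives of $W$ vanish. Since $\Omega$ is connected, $\chi$ is a constant diagonal matrix, with positive entries adding up to one. After a shift of the origin, $\nabla W[m]=(I-\chi)\mathbf x$ in $\Omega$.

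By (27), there are ellipses centered at the origin, with axes along $x$ and $y$, that have this same matrix $\chi$. Scale one of them to be the smallest closed ellipse $\mathcal E$ of that shape containing $\Omega$, and let $m_{\mathcal E}$ be its flat-punch pressure. By symmetry $\nabla W[m_{\mathcal E}]$ vanishes at the origin, so it too equals $(I-\chi)\mathbf x$ in $\mathcal E$.

The difference $\sigma=m_{\mathcal E}-m$ therefore satisfies $V[\sigma]=0$ and $\nabla W[\sigma]=0$ in $\Omega$. Since $\nabla r=(\mathbf x-\mathbf x')/r$, we have the identity

$$\nabla W[\sigma]=\mathbf x\,V[\sigma]-V[\mathbf x'\sigma].$$

It follows that

$$V[\ell\sigma]=0\ \text{ in }\Omega\quad\text{for every affine function }\ell . \tag{29}$$

The boundary of $\mathcal E$ touches $\overline\Omega$ at some point $\mathbf x_0$. Choose $\ell$ to vanish on the tangent at $\mathbf x_0$ and to be positive inside $\mathcal E$, and set $\Phi=V[\ell\sigma]$. This function is continuous in space. Indeed, at a point with projection $\mathbf x$ onto the plane, it differs from $\ell(\mathbf x)V[\sigma]$ by the integral of a bounded kernel against $\sigma$. It vanishes on $\overline\Omega$ and at infinity.

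Suppose that $\overline\Omega\ne\mathcal E$. Outside $\overline\Omega$, the source of $\Phi$ is $\ell m_{\mathcal E}$, which is non-negative and not identically zero. By the strong minimum principle, $\Phi>0$ in the connected set $\mathbb R^3\setminus\overline\Omega$.

Let $\lambda>0$ be the minimum of $\Phi$ on a sphere enclosing $\mathcal E$. A second use of the minimum principle gives

$$\Phi\ge\lambda\,(1-V[m])$$

inside the sphere. Both sides vanish on $\Omega$, so their normal derivatives there satisfy the same inequality. The normal derivative of a planar layer potential is $-2\pi$ times its density. Hence

$$\ell\,(m-m_{\mathcal E})\ge\lambda m\quad\text{in }\Omega .$$

Because $m>0$ and $\ell m_{\mathcal E}\ge0$, we obtain $\ell\ge\lambda$ throughout $\Omega$. This is impossible, since $\ell\to0$ at $\mathbf x_0$. Thus $\overline\Omega=\mathcal E$, and we have proved the following.

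*Let $\gamma\neq0$, and let the contact areas be connected with Lipschitz boundaries. A critical velocity exists if and only if, for almost every swept indentation, the contact area is an ellipse with a principal axis along the sliding direction. It is then given by (28). In all other cases, $\mu_{\rm macro}<\mu_0$ at every sliding velocity.*

### High-velocity asymptote

It remains to find the size of the persistent reduction. Here the contact need not be connected. In (25) we choose

$$\tilde{\mathbf q}=\mu_0p\,\big(\cos(\zeta/v_0),\,-\sin(\zeta/v_0)\big),$$

where $\zeta(\mathbf x,t)$ is a fixed smooth function, periodic in time. Then $|\dot{\tilde{\mathbf q}}-\dot{\mathbf q}_0|$ is bounded by a constant times $(|\dot p|+p)/v_0$. Since $V[|\dot p|]\le|\dot u_z|$ and $V[p]\le u_{\max}$, we have

$$\tilde{\mathbf s}=v_0\mathbf e-\mathbf b+O(v_0^{-1})$$

uniformly. The two sides of (25) therefore satisfy

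$$\{\boldsymbol\eta\cdot\tilde{\mathbf s}\}\ge\big(v_0-O(1)\big)\Delta-\sqrt{2\Delta}\,\big(\sqrt B+O(v_0^{-1})\big),$$

$$\{(\mathbf q_0-\tilde{\mathbf q})\cdot\tilde{\mathbf s}\}=\frac{\{\mu_0p\,(\zeta-b_y)^2\}-B}{2v_0}+O(v_0^{-2}).$$

By (26), the quantity $X=v_0\sqrt{2\Delta}$ stays bounded as $v_0\to\infty$. Multiplying (25) by $2v_0$ gives

$$\limsup_{v_0\to\infty}\,(X-\sqrt B)^2\le\{\mu_0p\,(\zeta-b_y)^2\}. \tag{30}$$

The bounded function $b_y$ can be approximated in this weighted mean by smooth functions, so the right side can be made arbitrarily small. Hence $X\to\sqrt B$, which is to say

$$\boxed{\ \frac{\mu_{\rm macro}}{\mu_0}=1-\frac{\gamma^2\mu_0^2}{2v_0^2}\,\frac{\big\langle\dot u_z^{\,2}\int p\,\chi_{xy}^2\,dA\big\rangle}{\langle F_z\rangle}+o(v_0^{-2})\ } \tag{31}$$

## 5. Discussion

Let us collect the results and compare them with Eqs. (1) and (2).

Within the model of [1], Eq. (18) is the complete friction law. It has no fitted constant and needs only the waveform and the normal force–indentation curve. Equations (21) and (23) show why the fit (2) works well for ordinary indenters at moderate amplitude. The stiffness changes little over the part of the cycle that matters, and the initial slopes are not far from 2.4. The limiting cases of (20) and (22) show that this agreement does not extend to all shapes and amplitudes.

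In the full elastic problem, Eq. (1) is exact for circular contacts under harmonic oscillation with $u_{z,0}\ge0$. For an elliptical Hertzian contact sliding along an axis, it must be replaced by

$$v_c=(1+\gamma\chi_{xx})\,\mu_0\omega\Delta u_z .$$

For a slender contact of incompressible bodies, the critical velocities along the two axes differ by a factor approaching two.

For a square or annular punch, or an obliquely sliding ellipse, no critical velocity exists when $\gamma\ne0$. The changing traction displaces the surface sideways. This turns the local slip, and with it the friction stress, away from the sliding direction. For example, for a flat elliptical punch without jumping, (31) gives

$$1-\frac{\mu_{\rm macro}}{\mu_0}\sim\frac{\gamma^2(\chi_1-\chi_2)^2\sin^22\psi}{16}\Big(\frac{\mu_0\omega\Delta u_z}{v_0}\Big)^2 .$$

This effect is small. For any topography and $v_0>v_1$, Eq. (26) bounds the relative reduction by $\gamma^2\mu_0^2\max\dot u_z^2/[2(v_0-v_1)^2]$. An apparent threshold in measurements is therefore compatible with the absence of an exact one. We have made no comparison with experimental data.

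Two questions remain open. For $\gamma\ne0$ and a general contact, Eq. (18) inherits the error of the Cattaneo–Mindlin approximation, which we have not bounded at low velocities. For contacts made of several separate spots, the criterion $B=0$ and Eqs. (26) and (31) apply, but we have not classified the arrangements for which $B$ vanishes.
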